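\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\title{A Chv\'atal-type degree sequence strengthening of the Corr\'adi--Hajnal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2011, Balogh, Kostochka and Treglown asked whether Chv\'atal's degree sequence theorem has an analogue for perfect $K_r$-tilings. We answer their question for triangles, exactly and for graphs of every order. A graph on $n=3k$ vertices with degrees $d_1\le\dots\le d_n$ has a perfect triangle tiling provided that, for each $i\le k$, we have $d_i\ge k+i$ or $d_{n-2i+1}\ge n-i$. Neither inequality can be weakened at any index. This strengthens the Corr\'adi--Hajnal theorem and the recent P\'osa-type theorem of Li and Zhang, and it extends to transitive triangles in digraphs.
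\end{abstract}

\maketitle

\section{Introduction}

A \emph{$K_r$-tiling} in a graph $G$ is a family of vertex-disjoint copies of $K_r$, and it is \emph{perfect} if it covers $V(G)$. For $r\ge3$ it is NP-complete to decide whether a perfect $K_r$-tiling exists, so one looks for sufficient conditions. The basic result for triangles is the following.

\begin{thm}[Corr\'adi and Hajnal \cite{ch}]\label{thm:ch}
Every graph on $3k$ vertices with minimum degree at least $2k$ has a perfect $K_3$-tiling.
\end{thm}

Hajnal and Szemer\'edi \cite{hs} extended this to all $r$. The bound $2k$ is sharp, but it need not be imposed on every vertex. For Hamilton cycles, P\'osa \cite{posa} showed that many degrees may fall below Dirac's bound if they increase steadily. Chv\'atal \cite{chv} showed that even P\'osa's inequalities may fail, as long as each failure is matched by enough vertices of very large degree. Balogh, Kostochka and Treglown proposed analogues of both results for $K_r$-tilings. Their Chv\'atal-type problem, which also appears as \cite[Conjecture 4.2]{cdkwy}, is as follows.

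\begin{ques}[Balogh, Kostochka and Treglown \cite{bkt}]\label{q:bkt}
Let $r\ge2$ and $n=rk$. Let $G$ be a graph with degree sequence $d_1\le\dots\le d_n$ such that, for every $i\in[k]$,
$$d_i\ge (r-2)k+i\qquad\text{or}\qquad d_{n-(r-1)i+1}\ge n-i.$$
Must $G$ have a perfect $K_r$-tiling?
\end{ques}

For $r=2$ the answer is yes, by Chv\'atal's theorem. Their P\'osa-type conjecture is the special case in which the first inequality holds for every $i<k$. Treglown \cite{tregs} proved that conjecture asymptotically, and very recently Li and Zhang proved it exactly for triangles.

\begin{thm}[Li and Zhang \cite{lz}]\label{thm:lz}
Let $G$ be a graph with degree sequence $d_1\le\dots\le d_{3k}$. If $d_i\ge k+i$ for all $i<k$, and $d_{k+1}\ge 2k$, then $G$ has a perfect $K_3$-tiling.
\end{thm}

As they point out, this leaves the case $r=3$ of Question~\ref{q:bkt} unanswered. Our main result settles that case.

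\begin{thm}\label{thm:main}
Let $k\in\mathbb N$ and $n=3k$. Let $G$ be a graph with degree sequence $d_1\le\dots\le d_n$ such that, for every $i\in[k]$,
\begin{equation}\label{eq:chv}
d_i\ge k+i\qquad\text{or}\qquad d_{n-2i+1}\ge n-i.
\end{equation}
Then $G$ has a perfect $K_3$-tiling.
\end{thm}

Theorem~\ref{thm:main} implies Theorems~\ref{thm:ch} and~\ref{thm:lz}, and its proof uses neither. Theorem~\ref{thm:lz} requires minimum degree greater than $n/3$, whereas \eqref{eq:chv} allows minimum degree $2$. We do not settle Question~\ref{q:bkt} for $r\ge4$.

Li and Zhang also proved a version of Theorem~\ref{thm:lz} for digraphs, in terms of the \emph{dominant degree} $\max\{d^+(v),d^-(v)\}$ of a vertex $v$. We strengthen this in the same way. Our digraphs have no loops and at most one arc in each direction between two vertices.

\begin{cor}\label{cor:di}
If the dominant degrees $d_1\le\dots\le d_n$ of a digraph on $n=3k$ vertices satisfy \eqref{eq:chv} for every $i\in[k]$, then its vertices can be covered by disjoint transitive triangles.
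\end{cor}

Two constructions from \cite{bkt} show that both inequalities in \eqref{eq:chv} are sharp at every index $i\in[k]$.

\subsection{Extremal example 1: the first inequality}
Let the complement of $G$ be the disjoint union of a clique $K$ of size $k$, a set $I$ of $i-1$ isolated vertices, and a clique $A$ of size $i$ completely joined to an independent set of size $2k-2i+1$. Then $d_i=k+i-1$, and $d_h\ge k+h$ for all other $h\in[k]$. A triangle of $G$ that meets $A$ has one vertex in $A$, at most one in $K$, and the rest in $I$. As $|I|<|A|$, there is no perfect tiling.

\subsection{Extremal example 2: the second inequality}
Let $G$ consist of a clique of size $n-i$ and an independent set $A$ of size $i$, where each vertex of $A$ is joined to the same $2i-1$ vertices of the clique. Disjoint triangles cannot cover $A$. Here $d_{n-2i+1}=n-i-1$ and $d_{n-2i+2}=n-1$, while $d_{n-2h+1}\ge n-h$ for all other $h\in[k]$. So neither the bound nor the index in the second inequality can be relaxed.

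\subsection{Paper organisation}

We follow the strategy that Bowtell and Hyde \cite{bh} used for perfect matchings in $3$-graphs, which builds on \cite{hlt,tregs}. One swaps vertices in and out of a partial tiling until the uncovered vertices have large degree, and then uses only these degrees to absorb them. Rank-increasing swaps are also central in \cite{lz}. Our use of sequences of swaps is adapted from Kierstead and Kostochka \cite{kk}.

In Section~\ref{sec:cover} we state the result that provides the partial tiling, and Section~\ref{sec:details} contains the swapping arguments behind it. In Section~\ref{sec:absorbing} we prove the absorbing lemma and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:di}. Section~\ref{sec:comments} discusses open problems.

\subsection{Preliminary definitions and notation}

We write $[k]:=\{1,\dots,k\}$. It is convenient to work in the complement $H$ of $G$. From now on $H$ is a graph on $3k$ vertices, and adjacency and the degree $d(\cdot)$ refer to $H$ unless we say otherwise. We write $e(z,X)$ for the number of neighbours of $z$ in a set $X$, and say that $z$ is \emph{free for} $X$ if $e(z,X)=0$. We abbreviate $(X\setminus\{u\})\cup\{z\}$ to $X-u+z$.

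A vertex is \emph{heavy} if its degree is at least $k$, and \emph{light} otherwise. A \emph{triple} is an independent set of size three. A \emph{packing} is a family of disjoint triples, \emph{each of which contains a light vertex}. The \emph{leave} $L(M)$ of a packing $M$ is the set of vertices that it does not cover.

In terms of $H$, the hypothesis of Theorem~\ref{thm:main} reads as follows.
\begin{itemize}
\item[(C)] For each $h\in[k]$, if at least $h$ vertices have degree at least $2k-h$, then at least $2h$ vertices have degree at most $h-1$.
\end{itemize}
Taking $h=k$ shows that (C) allows at most $k$ heavy vertices.

\section{The partial tiling}\label{sec:cover}

The larger part of the proof is devoted to the following result.

\begin{thm}\label{thm:cover}
If $H$ satisfies {\rm(C)}, then some packing covers all the heavy vertices.
\end{thm}

We cover the heavy vertices one at a time. In the P\'osa-type setting, an uncovered heavy vertex can be swapped for a vertex of smaller degree. Under (C) such a swap need not exist. Instead, (C) supplies many vertices of very small degree, and we swap these into the leave. We then show that there are more of them than an obstruction can accommodate.

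\begin{define}
Let $M$ be a packing, let $u\in X\in M$, and let $z\in L(M)$ be light. We say that $z$ \emph{can release} $u$ if $z$ has no neighbour in $X\setminus\{u\}$. Replacing $X$ by $X-u+z$ is then a \emph{swap}, and it yields another packing. In particular, if $z$ is free for $X$, then $z$ can release every vertex of $X$.
\end{define}

The next observation is a form of the Bondy--Chv\'atal switch \cite{bc}; compare \cite[Lemma 3.1]{lz}.

\begin{prop}\label{prop:switch}
Let $X$ be a triple and let $a,b,c\notin X$ be distinct vertices, with $c$ adjacent to neither $a$ nor $b$. Suppose that $c$ has a non-neighbour in $X$ and that $e(a,X)+e(b,X)\le1$. Then $X\cup\{a,b,c\}$ can be split into two triples, one containing $a$ and the other containing $b$.
\end{prop}
\begin{proof}
We may assume that $a$ is free for $X$. Let $u\in X$ be a non-neighbour of $c$. If $b$ is not adjacent to $u$, take $X-u+a$ and $\{b,c,u\}$. Otherwise $u$ is the only neighbour of $b$ in $X$, and we take $X-u+b$ and $\{a,c,u\}$.
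\end{proof}

Theorem~\ref{thm:cover} follows by induction on $|Y|$ from the next lemma, which we prove in Section~\ref{sec:details}.

\begin{lem}\label{lem:step}
Suppose that $H$ satisfies {\rm(C)}. Let $Y$ be a set of heavy vertices, and let $v$ be a vertex of smallest degree in $Y$. If some packing covers $Y\setminus\{v\}$, then some packing covers $Y$.
\end{lem}

\section{Proof of Lemma~\ref{lem:step}}\label{sec:details}

Throughout this section $H$, $Y$ and $v$ are as in Lemma~\ref{lem:step}, and we suppose for a contradiction that no packing covers $Y$. Put
$$j:=|Y|\le k\qquad\text{and}\qquad \ell:=\max\{1,\,2k-d(v)\}\le k.$$

\subsection{Swapping sequences}

\begin{define}
A \emph{configuration} is a packing $M$ that covers $Y\setminus\{v\}$ and all of whose triples meet $Y\setminus\{v\}$. Its \emph{pool} is $L(M)\setminus\{v\}$.
\end{define}

Configurations exist by hypothesis. Each has at most $j-1$ triples and leaves $v$ uncovered, and each of its triples has one or two light vertices. A swap that releases a light vertex turns a configuration into a configuration.

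\begin{define}
A \emph{friend} is a non-neighbour of $v$ other than $v$ itself, and $f(X)$ is the number of friends in $X$. A triple is \emph{full} if it contains more friends than heavy vertices. For a light friend $x$ and a triple $X$, put
$$c_x(X):=f(X\setminus\{x\})-e(x,X).$$
A vertex is \emph{slim} if its degree is at most $\ell-1$.
\end{define}

Slim vertices are light. If $\ell=1$, then they are isolated, and so they are friends. If $\ell\ge2$, then there are exactly $3k-1-d(v)=k+\ell-1$ friends.

\begin{define}
Let $M$ be a configuration and let $S$ be a set of light vertices in its pool. The light vertices of the pool outside $S$ are the \emph{sources}. A triple $X\in M$ is \emph{reachable} (with respect to $S$) if there are distinct triples $X_1,\dots,X_t=X$ in $M$, a source $z_0$, and light vertices $z_s\in X_s$ for $1\le s<t$, such that $z_{s-1}$ is free for $X_s$ for all $s\in[t]$. A light vertex is \emph{reachable} if it is a source or lies in a reachable triple.
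\end{define}

A reachable light vertex has a neighbour in every unreachable triple. Moreover, performing the swaps along the sequence brings it into the pool in exchange for one source. These swaps keep $S$ in the pool and do not alter any unreachable triple.

\subsection{Results}

\begin{prop}\label{prop:basic}
Let $M$ be a configuration and let $X\in M$.
\begin{enumerate}[\rm(i)]
\item If $f(X)=3$, then $X$ consists of two vertices of $Y$ and one light vertex. If $X$ is full, then either $f(X)=3$, or $X$ consists of two light friends and a heavy vertex that is not a friend.
\item A light friend $x$ in the pool is adjacent to every other friend in the pool. It is also adjacent to every friend that another light vertex of the pool can release.
\item If $x,x'$ are distinct light friends in the pool and $f(X)\ge1$, then $e(x,X)+e(x',X)\ge2$.
\item If $S$ contains a friend $x$ and $X$ is reachable with respect to $S$, then $x$ is adjacent to every friend in $X$.
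\end{enumerate}
\end{prop}
\begin{proof}
If the first assertion of (i) fails, then $v$ can replace a vertex of $X\setminus Y$ in such a way that a light vertex remains. This gives a packing covering $Y$. A full triple with $f(X)\le2$ has two friends and one heavy vertex. If that vertex were a friend, then $v$ could replace the light vertex that is not a friend. This proves (i).

If $x$ is not adjacent to a friend $u$ as in (ii), then we release $u$ if necessary and add the triple $\{v,x,u\}$, thereby covering $Y$. Part (iii) is Proposition~\ref{prop:switch} with $c=v$. For (iv), perform all but the last swap of a sequence that reaches $X$, and apply (ii).
\end{proof}

We now record what the degree of $v$ and condition (C) provide.

\begin{prop}\label{prop:count}
Let $M$ be a configuration whose pool contains exactly $q$ light friends.
\begin{enumerate}[\rm(i)]
\item If $\ell\ge2$, then $M$ has at least $\ell-q$ full triples.
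\item If $q\le1$, then every slim neighbour of $v$ is free for some full triple of $M$.
\item If $\ell\ge2$ and $x$ is a light friend that is adjacent to all other friends in the pool, then $\sum_{X\in M}c_x(X)\ge\ell-1$.
\item We have $\ell\le j$, and for each $h$ with $\ell\le h\le j$ at least $2h$ vertices have degree at most $h-1$.
\end{enumerate}
\end{prop}
\begin{proof}
At most $k-1$ vertices other than $v$ are heavy. By Proposition~\ref{prop:basic}(i), a full triple has exactly one more friend than it has heavy vertices. So the number $k+\ell-1$ of friends is at most $q+(k-1)$ plus the number of full triples, which gives (i). If $v$ has a slim neighbour, then $\ell\ge2$, and this vertex has at most $\ell-2$ further neighbours. Hence (ii) follows from (i). In (iii), the sum is at least $(k+\ell-2)-d(x)\ge\ell-1$.

Suppose that $\ell>j$. By (i), the pool contains two light friends $x,x'$. By Proposition~\ref{prop:basic}(i) and (iii), every $X\in M$ satisfies
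$$c_x(X)+c_{x'}(X)\le 2\max\{f(X)-1,0\}\le 2|X\cap Y|.$$
Summing over $M$ and using (iii) gives $\ell-1\le j-1$, a contradiction. Finally, if $\ell\le h\le j$, then all $j$ vertices of $Y$ have degree at least $d(v)\ge 2k-h$, so (C) applies.
\end{proof}

The next proposition converts the sum in Proposition~\ref{prop:count}(iii) into a lower bound on the degree of a third vertex.

\begin{prop}\label{prop:pay}
Let $x,x',w$ be distinct light vertices, where $x$ and $x'$ are friends, and let $X$ be a triple. Suppose that any two of $x,x',w$ lie together in the pool of some configuration containing $X$. Then
\begin{equation}\label{eq:pay}
c_x(X)+c_{x'}(X)\le 2e(w,X),
\end{equation}
except possibly in the following case. We have $f(X)=3$ and $e(w,X)=1$, the neighbour of $w$ in $X$ is adjacent to both $x$ and $x'$, and one of $x,x'$ has no other neighbour in $X$. In this case the left side of \eqref{eq:pay} exceeds the right side by at most $2$.
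\end{prop}
\begin{proof}
We may assume that the left side is positive. Then some friend in $X$ is not adjacent to both $x$ and $x'$, so $e(w,X)\ge1$ by Proposition~\ref{prop:basic}(ii). By Proposition~\ref{prop:basic}(iii), the left side is at most $2f(X)-2\le4$. Thus \eqref{eq:pay} can fail only if $f(X)=3$, $e(w,X)=1$ and $e(x,X)+e(x',X)\le3$. Then $w$ can release its neighbour in $X$, which is therefore adjacent to both $x$ and $x'$.
\end{proof}

Our first lemma says that the swapping process cannot stop early.

\begin{lem}\label{lem:reach}
Let $M$ be a configuration, and let $S$ be a set of light vertices in its pool with respect to which no slim vertex is reachable. Suppose that $S$ contains a friend or a slim vertex, or else that no reachable light vertex is a friend. Then $|S|\ge2+\delta$, where $\delta$ is the number of unreachable triples that have exactly one light vertex.
\end{lem}
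\begin{proof}
Let $t$ be the number of unreachable triples. We claim that every reachable light vertex $z$ has degree at least $t+1$. It has a neighbour in each unreachable triple, so the claim is clear if $z$ is adjacent to $v$. Suppose that $z$ is a friend, and bring it into the pool. If the new pool contains another light friend, then this is a further neighbour of $z$. If not, then $S$ contains a slim neighbour $w$ of $v$. By Proposition~\ref{prop:count}(ii), $w$ is free for a full triple of the new configuration. By Proposition~\ref{prop:basic}(ii), $z$ has at least two neighbours in that triple. This proves the claim.

Put $h:=\max\{\ell,t+1\}\le j$. Every reachable light vertex has degree at least $h$. So each vertex of degree at most $h-1$ lies in $S$ or in an unreachable triple. Proposition~\ref{prop:count}(iv) now gives $2h\le|S|+2t-\delta$.
\end{proof}

\begin{lem}\label{lem:two}
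If the pool of a configuration contains two light friends, then it contains no slim vertex.
\end{lem}
\begin{proof}
Suppose that some pool contains two light friends $x,x'$ and a slim vertex. By Proposition~\ref{prop:basic}(ii) this vertex is not isolated, so $\ell\ge2$. Among the configurations with $x$ and $x'$ in the pool, choose $M$ so that the set $W$ of slim pool vertices other than $x,x'$ is as large as possible. Then $S:=W\cup\{x,x'\}$ contains a slim vertex, and no slim vertex is reachable with respect to $S$. With $\delta$ as in Lemma~\ref{lem:reach}, we obtain
\begin{equation}\label{eq:delta}
\delta\le|W|.
\end{equation}

Suppose first that $W=\emptyset$. Then $\delta=0$, and we may assume that $x$ is slim. If $c_{x'}(X)>0$, then $X$ is unreachable by Proposition~\ref{prop:basic}(iv), so $1\le f(X)\le2$. By Proposition~\ref{prop:basic}(iii), it follows that $c_{x'}(X)\le e(x,X)$ for every $X\in M$. By Proposition~\ref{prop:count}(iii), $x$ has at least $\ell-1$ neighbours in the triples of $M$. It is also adjacent to $x'$, so it is not slim, a contradiction.

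Hence $W\ne\emptyset$. For $X\in M$, let $W_X$ be the set of those $w\in W$ for which \eqref{eq:pay} fails. Suppose that $W_X\neq\emptyset$. Then $X$ is unreachable by Proposition~\ref{prop:basic}(iv), and $f(X)=3$. So there are at most $\delta$ such triples. By Proposition~\ref{prop:pay}, there are $x_X\in\{x,x'\}$ and $u\in X$ such that $u$ is the only neighbour in $X$ of each vertex of $W_X\cup\{x_X\}$.

The set $W_X\cup\{x_X\}$ is a clique. Indeed, suppose that it contains non-adjacent vertices $z,z'$, and choose a heavy vertex $y\in X\setminus\{u\}$. Replacing $X$ by $\{y,z,z'\}$ and $X-y+v$ gives a packing covering $Y$.

Fix $w\in W$, and let $b(w)$ be the number of triples $X$ with $w\in W_X$. Propositions~\ref{prop:count}(iii) and~\ref{prop:pay} give
$$\sum_{X\in M}e(w,X)\ge\ell-1-b(w).$$
Now $w$ is adjacent to $v$ or to both $x$ and $x'$. Since $w$ is slim, it follows that $b(w)\ge1$. Thus $w$ is adjacent to some $x_X$, and so to at least two of $v,x,x'$. Therefore
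$$\ell-1\ge d(w)\ge \ell-1-b(w)+e(w,W)+2,$$
that is, $b(w)\ge e(w,W)+2$. Each clique $W_X$ containing $w$ has at most $e(w,W)+1$ vertices. Consequently
$$\delta\ge\sum_{w\in W}\ \sum_{X:\,w\in W_X}\frac1{|W_X|}\ge\sum_{w\in W}\frac{b(w)}{e(w,W)+1}>|W|,$$
contradicting \eqref{eq:delta}.
\end{proof}

Call a configuration \emph{rich} if its pool contains at least two slim vertices.

\begin{lem}\label{lem:rich}
A rich configuration exists, and $\ell\ge2$. Every rich configuration $M$ has the following properties.
\begin{enumerate}[\rm(i)]
\item The pool contains no light friend and exactly two slim vertices $w,w'$.
\item Every $X\in M$ has $f(X)\le2$, and at least $\ell$ triples of $M$ are full.
\item If $w$ or $w'$ is free for $X\in M$, then $X$ contains no slim friend.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that no pool contains a slim vertex, so that no slim vertex is ever reachable. If some pool contains a light friend $x$, apply Lemma~\ref{lem:reach} with $S=\{x\}$. Otherwise apply it to any configuration with $S=\emptyset$. Both cases give a contradiction. So choose a configuration with as many slim vertices in its pool as possible, and let $S\ne\emptyset$ be the set of these vertices. Lemma~\ref{lem:reach} gives $|S|\ge2$. If $\ell=1$, then two vertices of $S$ form a triple with $v$, and we can cover $Y$. Hence $\ell\ge2$.

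Now let $M$ be rich, with slim vertices $w,w'$ in its pool. By Lemma~\ref{lem:two}, the pool has at most one light friend. If it has one, then we may assume that $w$ is adjacent to $v$. By Proposition~\ref{prop:count}(ii), $w$ can release a second light friend, and the result contradicts Lemma~\ref{lem:two}. So no rich configuration has a light friend in its pool. If the pool of $M$ had a third slim vertex, then that vertex could release a light friend and leave the configuration rich. This proves (i).

By (i), neither a slim vertex nor a light friend is reachable with respect to $\{w,w'\}$. By Lemma~\ref{lem:reach}, every unreachable triple has two light vertices. A triple with $f(X)=3$ has exactly one light vertex, which is a friend, so no such triple exists. Together with Proposition~\ref{prop:count}(i), this gives (ii). Finally, releasing a slim friend as in (iii) would give a rich configuration that violates (i).
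\end{proof}

In a rich configuration, then, $w$ and $w'$ are adjacent to $v$, and each full triple consists of a heavy vertex and two light friends.

\begin{lem}\label{lem:apart}
Let $M$ be a rich configuration with slim vertices $w,w'$ in its pool. If both $w$ and $w'$ are free for $B\in M$, then $B$ is not full and contains no slim vertex.
\end{lem}
\begin{proof}
Suppose first that $B$ is full. Then $w$ and $w'$ are adjacent. Otherwise they would form a triple with the heavy vertex of $B$, while $v$ would form a triple with the other two vertices. So each of $w,w'$ has at most $\ell-3$ neighbours in the triples of $M$. In particular, $w'$ is free for a full triple $Z'\ne B$. Choose light friends $x\in B$ and $x'\in Z'$.

Either of $w,w'$ can release $x$, and $w'$ can release $x'$. Hence any two of $x,x',w$ can be put in the pool by altering only $B$ and $Z'$, and \eqref{eq:pay} holds for all other triples of $M$. Once $w'$ has released $x'$, the vertex $w$ can release either friend in $B$. So $c_{x'}(B)\le0$ by Proposition~\ref{prop:basic}(ii). Similarly $c_x(Z')\le0$, while $c_x(B)=c_{x'}(Z')=1$. By Proposition~\ref{prop:basic}(ii), both $x$ and $x'$ are adjacent to all friends in the pool of $M$. So Proposition~\ref{prop:count}(iii) gives $2(\ell-1)\le2(\ell-3)+2$, a contradiction. This proves the first assertion for every rich configuration.

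Now suppose that $B$ contains a slim vertex $w''$. By Lemma~\ref{lem:rich}(iii), $w''$ is adjacent to $v$. Either of $w,w'$ can release $w''$, and this gives a rich configuration containing all the full triples of $M$. So, by the first assertion, at most one of $w,w',w''$ is free for any given full triple of $M$. By Proposition~\ref{prop:count}(ii), there are full triples $Z$ and $Z'$ such that $w''$ is free for $Z$ and $w'$ is free for $Z'$. They are distinct, and $w$ has a neighbour in each. Choose light friends $x\in Z$ and $x'\in Z'$.

Any two of $x,x',w$ can be put in the pool by altering only $B$, $Z$ and $Z'$, as follows.
\begin{itemize}
\item For $w$ and $x'$, let $w'$ release $x'$.
\item For $w$ and $x$, let $w'$ release $w''$, and then let $w''$ release $x$.
\item For $x$ and $x'$, let $w$ release $w''$, let $w''$ release $x$, and let $w'$ release $x'$.
\end{itemize}
So \eqref{eq:pay} holds for all other triples of $M$. In the third option, $x$ and $x'$ may be any friends in $Z$ and $Z'$, so $c_{x'}(Z)\le0$ and $c_x(Z')\le0$. Since $c_x(Z)=c_{x'}(Z')=1$, inequality \eqref{eq:pay} also holds for $Z$ and $Z'$.

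It remains to consider $B$. In the first option $w$ can release any friend in $B$, so $c_{x'}(B)\le0$. Let $\varepsilon:=1$ if $w$ and $w'$ are adjacent, and $\varepsilon:=0$ otherwise. If $\varepsilon=0$, then in the second option $w$ is free for $B-w''+w'$, so $c_x(B)\le0$. In any case $c_x(B)\le f(B)\le2$. Thus $c_x(B)+c_{x'}(B)\le2\varepsilon$. As before, Proposition~\ref{prop:count}(iii) applies to $x$ and $x'$, and it gives
$$\sum_{X\in M}e(w,X)+\varepsilon\ge\ell-1.$$
Since $w$ is also adjacent to $v$, we have $d(w)\ge\ell$, a contradiction.
\end{proof}

We can now finish by counting the slim vertices.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Take a rich configuration with slim vertices $w,w'$ in its pool. For $s\in\{1,2\}$, let $n_s$ be the number of its triples in which exactly $s$ of $w,w'$ have a neighbour. Both vertices are adjacent to $v$, so $n_1+2n_2\le2(\ell-2)$. By Lemma~\ref{lem:apart}, every triple that is full or contains a slim vertex is among these $n_1+n_2$ triples.

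By Lemma~\ref{lem:rich}(ii), at least $\ell-n_2$ of the $n_1$ triples of the first kind are full. By Lemma~\ref{lem:rich}(iii), these contain no slim vertex. Every other triple contains at most two slim vertices, and the pool contains exactly two. So the number of slim vertices is at most
$$2+2\bigl(n_1-(\ell-n_2)\bigr)+2n_2=2+2(n_1+2n_2)-2\ell\le2\ell-6.$$
This contradicts Proposition~\ref{prop:count}(iv) with $h=\ell$.
\end{proof}

\section{Absorbing}\label{sec:absorbing}

We now show that a leave consisting of light vertices can always be absorbed. The lemma makes no assumption on the number or the degrees of the heavy vertices. The closest earlier result is \cite[Lemma 3.5]{lz}, which concerns a leave of three vertices under the hypotheses of Theorem~\ref{thm:lz}.

\begin{lem}\label{lem:absorbing}
Let $H$ be any graph on $3k$ vertices. If some packing covers all the heavy vertices, then $V(H)$ can be partitioned into triples.
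\end{lem}

It matters here that each triple of a packing contains a light vertex. For $k\ge4$, let $H$ be the disjoint union of $K_k$ and $K_{3,2k-3}$. Its three heavy vertices form a triple. In a partition into triples, however, each triple would have one vertex in $K_k$ and two on the same side of $K_{3,2k-3}$. This is impossible, as both sides are odd.

\begin{proof}
Among the packings that cover all the heavy vertices, call those with the largest number $p$ of triples \emph{optimal}. Suppose that $m:=k-p\ge1$. The leave $L$ of an optimal packing $M$ consists of $3m$ light vertices and contains no triple. A swap that releases a light vertex gives another optimal packing. Every $z\in L$ satisfies
\begin{equation}\label{eq:budget}
\sum_{X\in M}e(z,X)\le p+m-1-e(z,L).
\end{equation}
A \emph{cherry} $(a,b;c)$ consists of three distinct vertices of $L$ such that $c$ is adjacent to neither $a$ nor $b$. In a cherry, $a$ and $b$ are adjacent.

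\smallskip
{\bf Step 1: some optimal packing has two non-adjacent vertices in its leave.}
Suppose not, and take distinct $a,b\in L$. Let $a$ be free for $X\in M$, and let $u\in X$ be light. Since $a$ can release $u$, the vertex $b$ is adjacent to $u$. Since $a$ and $u$ are non-adjacent, $b$ cannot release $u$. So $e(b,X)\ge2$. By symmetry, $e(a,X)+e(b,X)\ge2$ for every $X\in M$. Now \eqref{eq:budget} gives $2p\le2(p+m-1)-2(3m-1)$, which is false.

\smallskip
{\bf Step 2: some optimal packing has a cherry.}
Suppose not. Take an optimal packing $M$ with non-adjacent $a,b\in L$, and let $y$ be a third vertex of $L$. We claim that every $X\in M$ satisfies
\begin{equation}\label{eq:four}
e(a,X)+e(b,X)+2e(y,X)\ge4.
\end{equation}
This is clear if $e(y,X)\ge2$. Let $u\in X$ be light.

Suppose that $e(y,X)=0$. Every vertex of $X$ is adjacent to $a$ or $b$, since otherwise $y$ could release it and we could add a triple to the packing. The vertex $u$ is adjacent to both, since otherwise releasing it would create a cherry. So \eqref{eq:four} holds.

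Suppose that $e(y,X)=1$. We are done unless one of $a,b$, say $a$, is free for $X$. Then $y$ cannot release $u$, as this would create the cherry $(b,u;a)$. So $y$ is not adjacent to $u$. As $a$ can release $u$, and $(b,y;u)$ must not become a cherry, $b$ is adjacent to $u$. Finally $b$ cannot release $u$, as this would create the cherry $(a,y;u)$. Hence $e(b,X)\ge2$, and \eqref{eq:four} holds.

Since there is no cherry, every vertex of $L$ has at least $3m-2$ neighbours in $L$. By \eqref{eq:budget} and \eqref{eq:four}, we get $4p\le4(p+m-1)-4(3m-2)$, which is false.

\smallskip
{\bf Step 3: the contradiction.}
A \emph{block} consists of an optimal packing $M$, a cherry $(a,b;c)$ in its leave, and a triple $R\in M$ with $e(a,R)+e(b,R)\le1$. By Proposition~\ref{prop:switch} and optimality,
\begin{equation}\label{eq:block}
\text{in every block, $c$ is adjacent to all three vertices of $R$.}
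\end{equation}

To see that a block exists, take an optimal packing with a cherry. Choose $c\in L$ with the largest number $g\ge2$ of non-neighbours in $L\setminus\{c\}$, and let $a,b$ be two of them. These $g$ vertices form a clique, so $e(a,L)\ge g-1$. By the choice of $c$, we have $e(b,L)\ge3m-1-g$. So \eqref{eq:budget} gives $\sum_{X\in M}(e(a,X)+e(b,X))\le2p-m<2p$, and a suitable $R$ exists.

Choose a block with $\beta:=e(a,R)+e(b,R)$ as small as possible, where $a$ is free for $R$. Let $u\in R$ be light, and put $F:=L\setminus\{a,b,c\}$. Each of the $3m-3$ vertices of $F$ is adjacent to $c$ or to both $a$ and $b$.

{\bf Case 1: $\beta=0$.}
Either of $a,b$ can release $u$, creating the cherry $(u,c;b)$ or $(u,c;a)$ respectively. We claim that every $X\in M\setminus\{R\}$ satisfies
$$e(a,X)+e(b,X)+2e(u,X)+2e(c,X)\ge6.$$
Indeed, by \eqref{eq:block}, if $e(a,X)+e(b,X)\le1$ then $e(c,X)=3$, and if $e(u,X)+e(c,X)\le1$ then $e(a,X)=e(b,X)=3$. Otherwise both sums are at least $2$.

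Within $R\cup\{a,b,c\}$, each of $a,b,u$ has one neighbour and $c$ has three. Hence
$$d(a)+d(b)+2d(u)+2d(c)\ge6(p-1)+2(3m-3)+10=6k-2.$$
This is impossible, as all four vertices are light.

{\bf Case 2: $\beta=1$.}
If $b$ is not adjacent to $u$, let $a$ release $u$ and put $z:=b$. Otherwise let $b$ release $u$ and put $z:=a$. In both cases $(u,c;z)$ is a cherry of the new packing. Let $X\in M\setminus\{R\}$. By the minimality of $\beta$, both $e(a,X)+e(b,X)$ and $e(u,X)+e(c,X)$ are positive. By \eqref{eq:block}, if one of these sums equals $1$, then the other is at least $3$. So $a,b,u,c$ send at least four edges to $X$ in total.

A vertex of $F$ that is not adjacent to $c$ is adjacent to $a$ and $b$. One that is adjacent to $c$ is also adjacent to $u$ or $z$, since the new leave contains no triple. Within $R\cup\{a,b,c\}$, the vertices $a,b,u,c$ have at least $1,2,1,3$ neighbours respectively. Hence
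$$d(a)+d(b)+d(u)+d(c)\ge4(p-1)+2(3m-3)+7>4(k-1),$$
which is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The complement $H$ of $G$ satisfies (C). By Theorem~\ref{thm:cover}, some packing covers all its heavy vertices. By Lemma~\ref{lem:absorbing}, $V(H)$ can be partitioned into triples, and these form a perfect $K_3$-tiling of $G$.
\end{proof}

Chang, DeBiasio, Kierstead, Wei and Yan \cite{cdkwy} showed that digraph versions of the Hajnal--Szemer\'edi theorem reduce to the graph case. We use the same idea, and include the short argument that we need.

\begin{proof}[Proof of Corollary~\ref{cor:di}]
Let $D$ be the complement of the given digraph. Let $V^+$ be the set of vertices with $d_D^+(x)\le d_D^-(x)$, and let $V^-$ be the set of the remaining vertices. We build a graph $H$ on $V(D)$ as follows. Join $x\in V^+$ to $y\in V^-$ whenever $xy$ is an arc of $D$. Next, starting with $U=V^+$, repeatedly choose a vertex of $D[U]$ whose indegree in $D[U]$ is at most its outdegree in $D[U]$. Join it to its inneighbours in $U$, and delete it from $U$. Do the same in $V^-$ with all directions reversed.

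A vertex $x\in V^+$ is joined to its outneighbours in $V^-$, to its outneighbours in $V^+$ that are deleted before it, and to at most as many later vertices as it has later outneighbours. So $d_H(x)\le d_D^+(x)$. Similarly $d_H(y)\le d_D^-(y)$ for $y\in V^-$. Thus the degree of each vertex in the complement of $H$ is at least its dominant degree in the given digraph. By Theorem~\ref{thm:main}, $V(H)$ can be partitioned into triples.

Every directed cycle of $D$ has two consecutive vertices that are adjacent in $H$. If the cycle meets both $V^+$ and $V^-$, then it has an arc from $V^+$ to $V^-$. Otherwise, consider the vertex of the cycle that was deleted first. So each triple is acyclic in $D$, and hence spans a transitive triangle in the given digraph.
\end{proof}

\section{Concluding discussion and remarks}\label{sec:comments}

Lemma~\ref{lem:absorbing} separates the Corr\'adi--Hajnal theorem from any particular degree sequence. In terms of $G$, a perfect $K_3$-tiling exists as soon as the vertices of degree less than $2n/3$ can be covered by disjoint triangles, none of which consists only of such vertices. This may be useful under other degree conditions.

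\subsection{Other degree sequences for triangles}
Chv\'atal's theorem has a converse: every sequence that violates his condition is dominated by the degree sequence of a non-Hamiltonian graph. The two extremal examples show that no single inequality in \eqref{eq:chv} can be weakened, but they do not give such a converse. It would be interesting to characterise the sequences for which every graph with pointwise at least as large degrees has a perfect $K_3$-tiling.

\subsection{Larger cliques}
Both parts of our proof use the fact that a vertex needs only two partners, which lets Proposition~\ref{prop:switch} control one triple at a time. We do not know how to replace this for $r\ge4$. A natural first step towards Question~\ref{q:bkt} would be the following analogue of Lemma~\ref{lem:absorbing}.

\begin{ques}
Let $r\ge4$ and let $G$ be a graph on $rk$ vertices. Suppose that some $K_r$-tiling covers all the vertices of degree less than $(r-1)k$, and that each of its cliques contains at most two such vertices. Must $G$ have a perfect $K_r$-tiling?
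\end{ques}

\end{document}
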